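# MINIMUM SUM COLORINGS THAT NEED MORE THAN (χ+Δ)/2 COLORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *strength* $s(G)$ of a graph $G$ is the least number of colors in a proper coloring by positive integers with smallest possible sum. Hajiabolhassan, Mehrabadi, and Tusserkani conjectured that $s(G)\le\lceil(\chi(G)+\Delta(G))/2\rceil$, which is known for bipartite graphs. We disprove the conjecture for every chromatic number greater than 2. One counterexample is planar, with chromatic number 3, maximum degree 21, and strength 13. The construction also gives, for each $k\ge2$, a tree with strength $k$ and maximum degree $2k-3$, which is the least possible. Finally, we prove that $s(G)\le\lfloor\Delta(G)/2\rfloor+\chi_\ell(G)$, where $\chi_\ell$ is the list chromatic number. Hence the conjecture holds asymptotically for each fixed chromatic number.

## 1. INTRODUCTION

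A *coloring* of a graph $G$ will always mean a map $f$ from $V(G)$ to the positive integers that differs on the two ends of every edge. Its *sum* is $\Sigma f=\sum_v f(v)$. The least sum of a coloring is the *chromatic sum* $\Sigma(G)$, and the colorings that attain it are *minimal*. The *strength* $s(G)$ is the least number of colors in a minimal coloring. A minimal coloring skips no color, so the number of colors it uses equals its largest color.

The strength is at least the chromatic number $\chi(G)$, but Kubicka and Schwenk [5] showed that it is unbounded even for trees. How far can it exceed $\chi(G)$ when the maximum degree $\Delta(G)$ is given? The main known bound uses the *Szekeres–Wilf number* $w(G)$. This is the least $w$ such that, in some ordering of $V(G)$, every vertex has fewer than $w$ earlier neighbors. Always $\chi(G)\le w(G)$.

**THEOREM A (Hajiabolhassan, Mehrabadi, and Tusserkani [2]).** *For all graphs $G$, $s(G)\le\lceil(w(G)+\Delta(G))/2\rceil$.*

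The same authors proposed that $w$ can be replaced with $\chi$.

**CONJECTURE ([2]).** *For all graphs $G$, $s(G)\le\lceil(\chi(G)+\Delta(G))/2\rceil$.*

Kosowski [4] proved the conjecture for bipartite graphs, and the general inequality has been quoted as a known bound (see [6]). Jiang and West [3] found trees with strength $k$ and maximum degree $2k-2$. These attain both bounds, although the ceiling leaves room for maximum degree $2k-3$.

For every $r\ge1$ and all sufficiently large $k$, we construct a graph $G$ with
$$s(G)=k,\qquad \Delta(G)=2k-r-2,\qquad w(G)=r+1.$$
By Theorem A, no smaller maximum degree is possible for these values of $s$ and $w$. When $r=1$ the graph is a tree and every $k\ge2$ is allowed, which improves the result of [3]. When $r\ge3$ the graph has chromatic number $r$, so the conjectured bound is only $k-1$. Thus the conjecture fails for every chromatic number not covered by Kosowski's theorem. For $r=3$ we obtain planar examples for all $k\ge13$.

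In Section 4 we prove that $s(G)\le\lfloor\Delta(G)/2\rfloor+\chi_\ell(G)$. It follows that graphs of bounded chromatic number have strength at most $(1/2+o(1))\Delta$. Theorem A does not give this, since $w=\Delta+1$ for regular graphs.

## 2. THE CONSTRUCTION

Write $[n]$ for $\{1,\dots,n\}$. For $i<h$, an *$(i,h)$-anchor* is a rooted graph $A$ such that every coloring not giving color $i$ to the root has sum at least $\Sigma(A)+h-i$. In particular, minimal colorings give color $i$ to the root. To *attach* $A$ to a vertex $v$, we add a new copy of $A$ and an edge from its root to $v$.

A *kit of level $h$* is a list $A_1,\dots,A_{h-1}$ in which $A_i$ is an $(i,h)$-anchor. The kit has *degree at most $D$* if all its vertices have degree at most $D$ and all its roots have degree at most $D-1$. We take from [3] both the device of discouraging a color by attaching two anchors and our initial supply of anchors.

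**THEOREM B (Jiang and West [3]).** *For all $i,j\ge1$ there is a rooted tree $T_i^j$, with root degree $2(i+j)-4$ and maximum degree at most $2(i+j)-3$, such that every coloring not giving color $i$ to the root has sum at least $\Sigma(T_i^j)+j$.*

Thus the trees $T_i^{h-i}$ form a kit of level $h$ and degree at most $2h-3$. We call it the *tree kit*. Our aim is to raise the level of a kit without raising its degree, and for this we need an auxiliary structure.

Let $Z$ be a graph supplied with the following data.

- A finite set of positive integers, called *tokens*. Each token $x$ is *single* or *double*, and accordingly has multiplicity $\mu(x)=1$ or $\mu(x)=2$. The multiplicities sum to $|V(Z)|-1$. We put $\mu(x)=0$ when $x$ is not a token.
- For each vertex $v$, two disjoint sets $L(v)$ and $M(v)$ of tokens.

A *placement* gives some of the vertices one token each, so that the token on $v$ lies in $L(v)$ and no two adjacent vertices have the same token. Let $n_x$ be the number of vertices that receive $x$; it may exceed $\mu(x)$. The *value* of the placement is
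$$\sum_x x\cdot\max\{n_x,\ \mu(x)-1\}.$$
This is the sum of the tokens placed, plus the sum of the double tokens not used at all. A placement is *full* if $n_x=\mu(x)$ for all $x$. A full placement has value $W=\sum_x x\mu(x)$ and leaves exactly one vertex empty, its *hole*.

We call $Z$ a *trap* if the following conditions hold.

**(T1)** A full placement exists, and every placement that is not full has value less than $W$.

**(T2)** In a full placement with hole $v$, every token of $M(v)$ appears on a neighbor of $v$.

The *slack* of a trap is $\min_v\bigl(2|L(v)|+|M(v)|-d_Z(v)\bigr)$. To *scale* a trap by a positive integer $N$, multiply all its tokens by $N$. The result is a trap with the same slack, in which every placement that is not full falls short of the full value by at least $N$.

**Construction 1 (the traps $Z_t$).** Let $Z_1=K_2$, with the single token 1, and with $L(v)=\{1\}$ and $M(v)=\emptyset$ at both vertices.

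Let $Z_2$ consist of two 6-cycles sharing one vertex $a$. Each cycle $a,v_1,\dots,v_5$ has four tokens $c,p,q,q'$ of its own, of which only $p$ is double. We take $(c,p,q,q')=(2,4,6,7)$ on one cycle and $(3,5,8,9)$ on the other. The sets $L(v_1),\dots,L(v_5)$ are
$$\{c,p\},\quad\{p,q\},\quad\{q,q'\},\quad\{q',p\},\quad\{p,c\},$$
and each $M(v_j)$ is empty. Let $L(a)=\{2,3\}$ and $M(a)=\{4,5\}$; these are the two tokens $c$ and the two tokens $p$. (Lists of this kind are familiar from the study of 2-choosability by Erdős, Rubin, and Taylor [1].)

For $t\ge3$, let $n=|V(Z_{t-1})|$ and $N=t(tn+1)+1$. Take disjoint copies $Y_1,\dots,Y_t$ of $Z_{t-1}$, scaled by multiples of $N$ so that their token sets are disjoint. Call these tokens *old*. Introduce *new* single tokens $1,\dots,t$, and add $j$ to $L(v)$ for each $v\in V(Y_j)$. Finally, add a vertex $a$ adjacent to all the others. Let $L(a)$ consist of the new tokens and the old double tokens, and let $M(a)$ consist of the old single tokens. The result is $Z_t$. ∎

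**LEMMA 1.** *Each $Z_t$ is a trap with slack $t$, and $w(Z_t)\le t+1$. For $t\ge2$, the graph $Z_t$ is $t$-colorable and contains $K_t$. In $Z_2$, every placement that is not full has value at most $W-2$.*

**Proof:** The statements about $w$, colorability, and cliques hold for the initial graphs. They follow for $t\ge3$ because we add one dominating vertex to a disjoint union. Also, $Z_1$ is clearly a trap with slack 1.

The graph $Z_2$ has 11 vertices, and its multiplicities sum to 10. At each vertex, $2|L(v)|+|M(v)|-d(v)=2$. Consider the four tokens of one cycle. Every placement has $n_q,n_{q'}\le1$ and $n_c,n_p\le2$.

If $n_c\le1$, then these tokens contribute at most $c+2p+q+q'$ to the value. They fall short of this by at least 2 unless each appears with its multiplicity. If $n_c=2$, then $c$ occupies $v_1$ and $v_5$, so $n_p+n_q+n_{q'}\le3$. Since $p<q<q'$, the contribution is then at most
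$$2c+p+q+q'=(c+2p+q+q')-2.$$
Placing $c,p,q,q',p$ on $v_1,\dots,v_5$ in each cycle gives a full placement. This proves (T1) and the last statement of the lemma. If $a$ is the hole of a full placement, then in each cycle both $v_1$ and $v_5$ are occupied. Only one of them holds $c$, so the other holds $p$. This proves (T2).

For $t\ge3$ we use induction. The graph has $tn+1$ vertices, and the multiplicities sum to $t(n-1)+t=tn$. Each vertex of $Y_j$ gains one neighbor and one element of $L(v)$, so its term in the slack increases by 1. The term for $a$ is $2t+t(n-1)-tn=t$. Hence the slack is $t$.

Given a placement $\phi$ on $Z_t$, let $\phi_j$ be the placement formed by the old tokens on $Y_j$. If $a$ holds an old token, then that token is double and appears nowhere else, so removing it does not change the value. Hence the old tokens contribute exactly the sum of the values of $\phi_1,\dots,\phi_t$. The new tokens contribute at most $t(tn+1)$, which is less than $N$. If some $\phi_j$ is not full, then $\phi$ therefore has value less than $W$, and in particular $\phi$ is not full.

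Now suppose that each $\phi_j$ is full, with hole $z_j$. Every old token appears on a neighbor of $a$, so $a$ holds no old token. Token $j$ can appear only on the adjacent vertices $z_j$ and $a$, so it appears at most once. Thus the value is at most $W$, with equality exactly when $\phi$ is full. Putting $j$ on $z_j$ for all $j$ gives equality. This proves (T1).

The hole of a full placement is either some $z_j$, where (T2) holds by induction, or the vertex $a$, whose neighbors hold all the old tokens. ∎

We next turn traps into graphs to be colored. Token $x$ will represent color $h-x$.

**Construction 2 (the graphs $Z[h]$ and $S(F)$).** Fix a kit $A_1,\dots,A_{h-1}$ of level $h$ and a trap $Z$ whose tokens are less than $h$. Form $Z[h]$ from $Z$ by attaching, for each $v\in V(Z)$ and $i\in[h-1]$,

- no copy of $A_i$ to $v$, if $h-i\in L(v)$;
- one copy of $A_i$ to $v$, if $h-i\in M(v)$;
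- two copies of $A_i$ to $v$, otherwise.

Say that $Z$ *avoids* a set $F\subseteq[h]$ if $\mu(h-i)=0$ for all $i\in F$. For such $F$ we define a graph $S(F)$ with root $y$. If $h\in F$, then $S(F)$ consists of $y$ with two copies of $A_i$ attached for each $i\in[h]-F$. If $h\notin F$, then take $Z[h]$, join $y$ to all of $V(Z)$, and attach $2-\mu(h-i)$ copies of $A_i$ to $y$ for each $i\in[h-1]-F$. ∎

**Construction 3 (raising the level).** Fix $r\ge2$, a kit of level $h>r$, and $i\in[h]$. Let $P$ consist of the $r-1$ smallest positive integers other than $i$. Let $Z$ be a scaled copy of $Z_{r-1}$ that has tokens less than $h$ and avoids $P\cup\{i\}$. Take one copy of $S(P\cup\{i\})$ and $r-1$ copies of $S(P)$, and make their $r$ roots pairwise adjacent. Call the result $A_i'$, rooted at the root of $S(P\cup\{i\})$. ∎

We show in Section 3 that $A_1',\dots,A_h'$ is a kit of level $h+1$. Given $r\ge1$ and $k$, start with the tree kit of level $k-\lfloor r/2\rfloor$, and apply Construction 3 until the level is $k$. Using the final kit, let
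$$G_{r,k}=Z_r[k].$$

**LEMMA 2.** *The graph $G_{r,k}$ is defined when $k$ is sufficiently large in terms of $r$. It has maximum degree at most $2k-r-2$ and Szekeres–Wilf number at most $r+1$. For $r\ge3$ it has chromatic number $r$. For $r=1$ it is a tree and is defined for all $k\ge2$.*

**Proof:** When $r=1$, Construction 3 is not used, and we need only $k\ge2$. Trees are attached to $K_2$, so the result is a tree.

For $r\ge2$, let $m$ be the largest token of $Z_{r-1}$. The copies of $Z_{r-1}$ scaled by $1$ and by $m+1$ have disjoint token sets. If $h>r+m(m+1)$, then both have tokens less than $h$ and avoid $[r]\supseteq P$, and at least one avoids $\{i\}$. Thus the required traps exist when $k$ is large. For large $k$, the tokens of $Z_r$ are also less than $k$.

We next count degrees. If $Z$ has slack $t$, then the degree in $Z[h]$ of a vertex $v\in V(Z)$ is
$$d_Z(v)+2(h-1)-2|L(v)|-|M(v)|\le 2h-2-t.$$
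The root of $S(F)$ has degree $2(h-|F|)$ if $h\in F$. If $h\notin F$, then its degree is
$$|V(Z)|+2(h-1-|F|)-\sum_x\mu(x)=2(h-|F|)-1.$$

In $A_i'$, the vertices in the new copies of $Z$ therefore have degree at most $2h-2-(r-1)+1=2h-r$. The roots of the copies of $S(P)$ have degree $2(h-r+1)-1+(r-1)=2h-r$. The root of $A_i'$ has degree at most $2(h-r)+(r-1)=2h-r-1$. Hence Construction 3 keeps the degree of a kit at most $D$ whenever $2h-r\le D$.

Take $D=2k-r-2$. The initial kit has degree at most $2(k-\lfloor r/2\rfloor)-3\le D$. Construction 3 is applied only with $h\le k-1$, so the final kit also has degree at most $D$. The vertices of $Z_r$ have degree at most $2k-2-r=D$ in $Z_r[k]$.

Finally, $G_{r,k}$ can be grown from $Z_r$ by repeatedly joining one existing vertex to all vertices of a new copy of $K_1$, $K_{r-1}$, or $Z_{r-1}$. (Only $K_1$ occurs when $r=1$.) Each of these pieces has an ordering in which every vertex has at most $r-1$ earlier neighbors. Listing the pieces as they are added yields $w(G_{r,k})\le r+1$. When $r\ge3$, each piece is $(r-1)$-colorable, so an $r$-coloring of $Z_r$ extends to $G_{r,k}$. Since $Z_r$ contains $K_r$, the chromatic number is $r$. ∎

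## 3. THE PROOF

To raise the level, we need to know how much it costs to keep a given color off the trap. The next theorem records these costs and their consequences.

**THEOREM 1.** *The graphs of Constructions 2 and 3 have the following properties, where $H=Z[h]$.*

*(1) In some minimal coloring of $H$, every vertex of $Z$ has color $h$ or a color $h-x$ with $x$ a token.*

*(2) A coloring of $H$ that omits color $h$ on $Z$ has sum at least $\Sigma(H)+1$. For each token $x$, a coloring that omits color $h-x$ on $Z$ has sum at least $\Sigma(H)+1+(\mu(x)-1)x$.*

*(3) There is a number $C_F$ such that the least sum of a coloring of $S(F)$ with color $i$ at the root equals $C_F+i$ for $i\in F\cup\{h+1\}$, and is at least $C_F+h+1$ for all other $i$.*

*(4) The graph $A_i'$ is an $(i,h+1)$-anchor.*

**Proof:** Given a coloring $f$, the *excess* of an attached anchor is the sum of $f$ on that anchor minus its chromatic sum. The *charge* of a vertex $v$ is $f(v)$ plus the excesses of the anchors attached to $v$. The charge is always at least $f(v)$. If $f(v)=i<h$, then each copy of $A_i$ attached to $v$ has excess at least $h-i$. Thus one copy makes the charge at least $h$, and two copies make it at least $2h-i\ge h+1$.

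We prove (1) and (2) together. Let $n=|V(Z)|$, let $B$ be the total of the chromatic sums of the anchors attached to $Z$, and put $C=B+nh-W$.

Take a full placement. Give color $h-x$ to the vertices holding $x$, and give color $h$ to the hole. No vertex of $Z$ has an anchor for its own color attached, so we may color all the anchors minimally. This coloring has the form required in (1), and its sum is $C$.

Now let $f$ be any coloring of $H$. Define a placement $\phi$ by putting $h-f(v)$ on $v$ whenever $h-f(v)\in L(v)$. A vertex holding $x$ has charge at least $h-x$. An empty vertex $v$ has charge at least $h$, and its charge is at least $h+1$ unless $f(v)=h$ or $h-f(v)\in M(v)$. Since $\Sigma f$ is $B$ plus the total charge on $Z$,
$$\Sigma f\ \ge\ B+nh-\sum_x xn_x.\tag{$*$}$$
The last sum is at most the value of $\phi$, which is at most $W$. Hence $\Sigma(H)=C$, and (1) holds. For (2) there are two cases.

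**Case 1.** $\phi$ is not full. By (T1), $\sum_x xn_x\le W-1$. If color $h-x$ is omitted on $Z$, then $n_x=0$. The value of $\phi$ then exceeds the sum of the tokens placed by at least $(\mu(x)-1)x$. Both statements of (2) follow from $(*)$.

**Case 2.** $\phi$ is full. Every color $h-x$ with $x$ a token appears on $Z$, so only the first statement of (2) is at issue. Let $v$ be the hole. By (T2), $h-f(v)\notin M(v)$. If color $h$ is omitted on $Z$, then $v$ has charge at least $h+1$, which improves $(*)$ by 1.

Next we prove (3). Let $C_F$ be the total of the chromatic sums of the anchors attached to the root $y$, plus $\Sigma(H)$ when $h\notin F$. A coloring with color $i$ at $y$ has sum at least $C_F+i$. For $i\in F\cup\{h+1\}$, we attain this by coloring the anchors minimally and, when $h\notin F$, coloring $H$ as in (1). This coloring is proper because $Z$ avoids $F$.

It remains to consider $i\in[h]-F$. If two copies of $A_i$ are attached to $y$, then $y$ has charge at least $h+1$, as needed. Otherwise $h\notin F$, and color $i$ is omitted on $Z$, since $y$ is adjacent to all of $Z$. We apply (2).

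- If $i=h$, or if $h-i$ is a single token, then $y$ has charge at least $h$, and the sum on $H$ is at least $\Sigma(H)+1$.
- If $h-i$ is a double token, then $y$ has charge at least $i$, and the sum on $H$ is at least $\Sigma(H)+1+h-i$.

In each case the total is at least $C_F+h+1$.

Finally we prove (4). Let $K=C_{P\cup\{i\}}+(r-1)C_P+\sum_{j\in P}j$. Giving color $i$ to the root of $A_i'$ and the colors of $P$ to the rest of the clique shows that $\Sigma(A_i')\le K+i$.

Suppose that the root does not have color $i$. By (3), each of the $r$ pieces then either has a color $j\in P$ at its root and exceeds its constant $C_F$ by at least $j$, or exceeds its constant by at least $h+1$. Each of the $r-1$ colors in $P$ appears at most once on the clique. Hence the sum is at least $K+h+1\ge\Sigma(A_i')+h+1-i$. ∎

Part (4) justifies the repeated use of Construction 3. By part (2), every minimal coloring of $G_{r,k}$ uses color $k$. Theorem A and Lemma 2 now give
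$$k\le s(G_{r,k})\le\left\lceil\frac{w(G_{r,k})+\Delta(G_{r,k})}2\right\rceil\le\left\lceil\frac{(r+1)+(2k-r-2)}2\right\rceil=k.$$
This forces $w+\Delta\ge2k-1$, so both upper bounds in Lemma 2 hold with equality.

**COROLLARY 1.** *For $r\ge1$ and sufficiently large $k$, the least maximum degree of a graph with strength $k$ and Szekeres–Wilf number $r+1$ is $2k-r-2$. For every $k\ge2$, the least maximum degree of a tree with strength $k$ is $2k-3$.* ∎

**COROLLARY 2.** *For $r\ge3$ and sufficiently large $D$, some graph with chromatic number $r$ and maximum degree $D$ has strength $\lceil(D+r+1)/2\rceil$. When $D+r$ is even, this graph is a counterexample to the Conjecture.*

**Proof:** If $D+r$ is even, use $G_{r,k}$ with $k=(D+r)/2+1$. Otherwise, use the disjoint union of the example for $D-1$ and the star $K_{1,D}$. ∎

For $r=3$, a different last step keeps the degree small.

**COROLLARY 3.** *For every $k\ge13$, some planar graph with chromatic number 3 and maximum degree $2k-5$ has strength $k$.*

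**Proof:** Let $h=k-1$, $r=3$, and $Z=Z_2$. The tokens are $2,\dots,9$ and $h\ge12$, so $Z$ avoids $\{1,2,h-1\}$. From the tree kit of level $h$, build the $(h-1,h+1)$-anchor $A'_{h-1}$, and substitute it for $A_{h-1}$ in that kit. The result is again a kit of level $h$. Using it, form $G$ from three copies of $S(\{1,2\})$ by making their roots a triangle.

The degree counts in Lemma 2 give $\Delta(G)=2h-3=2k-5$. The graph $G$ grows from a triangle by repeatedly joining one existing vertex to a new copy of $K_1$, $K_2$, or $Z_2$. These pieces are bipartite and outerplanar, so $G$ is planar, $\chi(G)=3$, and $w(G)\le4$. By Theorem A, $s(G)\le k$.

Write $C$ for $C_{\{1,2\}}$. Coloring the triangle with $1,2,h+1$ shows that $\Sigma(G)\le3C+h+4$. Now let $f$ be a coloring of $G$ with no color above $h$. Two estimates in the proof of Theorem 1 improve by 1.

First, a vertex of color $i$ with two copies of $A_i$ attached has charge at least $h+2$. Indeed, its charge is at least $2h-i$ when $i\le h-2$, and at least $(h-1)+4$ when $i=h-1$. Since no color exceeds $h$, this applies to the hole in Case 2 whenever color $h$ is omitted on $Z$. Second, in Case 1 the placement has value at most $W-2$, by Lemma 1.

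Thus, for $f$, part (2) holds with $\Sigma(H)+2$ in place of $\Sigma(H)+1$. The proof of (3) then shows that a copy of $S(\{1,2\})$ whose root has color outside $\{1,2\}$ has sum at least $C+h+2$. The three roots have distinct colors, so
$$\Sigma f\ge3C+1+2+(h+2)>\Sigma(G).$$
Hence $s(G)\ge h+1=k$. ∎

## 4. AN UPPER BOUND

The *list chromatic number* $\chi_\ell(G)$ is the least $t$ such that, whenever each vertex is given a list of at least $t$ colors, some coloring takes the color of each vertex from its list.

**THEOREM 2.** *Every minimal coloring of a graph $G$ uses at most $\lfloor\Delta(G)/2\rfloor+\chi_\ell(G)$ colors.*

**Proof:** Let $k=\lfloor\Delta(G)/2\rfloor+\chi_\ell(G)$. Suppose that $f$ is a coloring with $f(u)>k$ for some vertex $u$. We find a coloring with smaller sum.

Give each vertex $v$ the list consisting of $k$ and all colors in $[k-1]$ that $f$ uses on at most one neighbor of $v$. At most $\lfloor\Delta(G)/2\rfloor$ colors of $[k]$ are excluded, so $G$ has a coloring $g$ from these lists.

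Let $U$ be the smallest vertex set that contains $u$ and has the following property: if $v\in U$ and $z$ is a neighbor of $v$ with $f(z)=g(v)$, then $z\in U$. Using $g$ on $U$ and $f$ elsewhere gives a proper coloring.

For $i<k$, let $a_i$ and $b_i$ count the vertices of $U$ having color $i$ under $f$ and under $g$, respectively. A vertex $z\in U$ with $f(z)=i$ is not $u$. By the minimality of $U$, it has a neighbor $v\in U$ with $g(v)=i$. By the choice of the lists, $z$ is the only neighbor of $v$ that has color $i$ under $f$. Hence $a_i\le b_i$, and
$$\sum_{v\in U}g(v)=k|U|-\sum_{i<k}(k-i)b_i\ \le\ k|U|-\sum_{i<k}(k-i)a_i=\sum_{v\in U}\min\{f(v),k\}.$$
Since $f(u)>k$, the last expression is less than $\sum_{v\in U}f(v)$. Thus $f$ is not minimal. ∎

The trees of Corollary 1 attain this bound, since $\lfloor(2k-3)/2\rfloor+2=k$.

Extending a result of Johansson, Molloy [7] proved that for $q\ge4$, every $K_q$-free graph with sufficiently large maximum degree $D$ has list chromatic number at most $200qD\ln\ln D/\ln D$. Applying this with $q=r+1$, and using Corollary 2 for the lower bound, we obtain the following.

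**COROLLARY 4.** *Fix $r\ge3$, and let $s_r(D)$ be the largest strength of a graph with chromatic number $r$ and maximum degree $D$. For sufficiently large $D$,*
$$\left\lceil\frac{D+r+1}2\right\rceil\le s_r(D)\le\frac D2+200(r+1)\frac{D\ln\ln D}{\ln D}.$$
*In particular, $s_r(D)/D\to1/2$ as $D\to\infty$.* ∎

The list coloring bound in the recent preprint [8] would reduce the error term to $O_r(D/\ln D)$.

We have not determined $s_r(D)$ exactly, and we do not know whether $s(G)\le\lceil(\chi(G)+\Delta(G)+1)/2\rceil$ for all graphs. This inequality holds when $w(G)\le\chi(G)+1$, by Theorem A, and Corollary 2 shows that it would be sharp. With the clique number in place of $\chi(G)$, it would imply Reed's conjecture [9].
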